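# One-boundary algebras of arbitrary level and their pattern-avoiding bases

Claude

*Autonomous unpublished manuscript*

**Abstract.** To every Levi subalgebra $gl_{N_1}\oplus\dots\oplus gl_{N_m}$ of $gl_N$ we attach a one-boundary algebra, defined from the affine Hecke algebra by $N+1$ explicit relations. For generic parameters it is the $U_q(gl_N)$-centraliser of a parabolic Verma module tensored with vector representations. We prove that it is free over $\mathbb Z[q^{\pm1},\alpha_1,\dots,\alpha_m]$, with a basis indexed by coloured permutations avoiding long increasing subsequences. The presentation and the basis are thus valid for all values of the parameters and in any characteristic. The case $(N_1,N_2)=(N-1,1)$ answers a question of Poulain d'Andecy and Zaimi. We also prove their divisibility conjecture, and obtain free integral forms of the boundary seam algebras for every $N$. At $q=1$, the theorem gives equations for the closures of nilpotent conjugacy classes of matrices over any algebraically closed field.

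## 1. Introduction

Let $V$ be the vector representation of $U_q(gl_N)$. The centraliser of $V^{\otimes n}$ is the quotient of the Hecke algebra $H_n$ by the $q$-antisymmetriser on $N+1$ strands [Ji]. This quotient is free over $\mathbb Z[q^{\pm1}]$ [Hä], and it has a basis indexed by the permutations with no increasing subsequence of length $N+1$ [BR, RSS]. One presentation and one basis therefore serve for every $q$.

We look for the same description when a boundary is added, that is, for $M\otimes V^{\otimes n}$ with $M$ a highest weight module. Suppose that the highest weight of $M$ is constant on blocks of sizes $\mathbf N=(N_1,\dots,N_m)$. The centraliser is then a quotient of a cyclotomic Hecke algebra of level $m$. For a generic parabolic Verma module, Lacabanne and Vaz [LV] identified it over the field of fractions: one keeps the multipartitions whose $a$-th component has at most $N_a$ rows. When all the $N_a$ equal $1$, this is the generic form of the generalised blob algebra of [MW].

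Much less is known over the ring of parameters. Poulain d'Andecy and Zaimi [PZ] found presentations and pattern-avoiding bases for $\mathbf N=(\infty,1)$ and $\mathbf N=(1,1)$. They defined an algebra for $\mathbf N=(N-1,1)$, and asked whether it is free and whether it has such a basis. They also stated a divisibility conjecture, which is needed to define the centralisers with a one-row boundary over $\mathbb C[q^{\pm1}]$.

The main goal of this paper is to solve the problem for every $\mathbf N$. We now describe the ingredients in turn.

**The algebra $\mathcal C_{n,\mathbf N}$.** Let $X_1,\dots,X_n$ be the commuting elements of the affine Hecke algebra, and let $\Lambda_r$ be the $q$-antisymmetriser on $r$ strands. We impose
$$\Lambda_r\,F_r[X_1,\dots,X_r]=0\quad(1\le r\le N+1),\qquad F_r(z)=\prod_{a=1}^m\ \prod_{0\le i<\min(r,N_a)}(z-\alpha_aq^{-2i}),$$
where the brackets denote a divided difference. The first relation is the cyclotomic relation, and the last one is the relation of the usual Schur–Weyl duality.

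**The basis.** A coloured permutation is viewed as an affine permutation $w$, and we read the positive terms of the sequence $\dots,w(n-1),w(n)$. Order the blocks so that $N_1\ge\dots\ge N_m$. We call $w$ admissible if, for every $t\ge0$, the terms larger than $tn$ contain no increasing subsequence longer than $N_{t+1}+\dots+N_m$. Our main result, Theorem 2.4, says that $\mathcal C_{n,\mathbf N}$ is free, with a basis made of the standard basis elements $T_w$ for admissible $w$.

**The proof.** Section 3 counts the admissible permutations. Section 4 treats the case where all $N_a$ equal $1$. There the relations are not used to rewrite long elements, as in [PZ], but to rewrite an element in terms of *longer* ones of the same degree. With this order the ideals attached to the different values of $t$ can be added, which gives the general case in Section 5.

**Applications.** Section 6 relates $\mathcal C_{n,\mathbf N}$ to centralisers, settles the question and the conjecture of [PZ], and treats the specialisation $q=1$. A finite-dimensional boundary whose highest weight has small gaps requires further relations. We treat these only for one-row partitions.

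**Related work.** Cellular structures on cyclotomic Hecke algebras adapted to bounds on the rows were constructed by Webster [Web] and Bowman [Bo]. We do not use them, and to our knowledge they give neither our presentation nor our basis. The degrees of our relations are those of Weyman's equations for nilpotent orbits [Wey]. Positive affine permutations were used by Blasiak [Bl]. The enumeration in Section 3 combines a form of catabolism [SW], the involution of Remmel and Shimozono [RS], and the factorisation of Demazure characters found in [FL]. For $m=2$ and $N_1-N_2\le1$, a similar enumeration is due to Baik and Rains [BR].

## 2. The one-boundary algebras

We fix integers $N_1\ge\dots\ge N_m\ge1$ with sum $N$, and work over $R=\mathbb Z[q^{\pm1},\alpha_1,\dots,\alpha_m]$. We write $[a,b]=\{a,\dots,b\}$. The complete symmetric polynomial of degree $d$ is denoted $h_d$, with $h_d=0$ for $d<0$.

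### 2.1 The affine Hecke algebra

Let $\mathcal H_n$ be the $R$-algebra generated by $g_0,\dots,g_{n-1}$ with the relations
$$g_0g_1g_0g_1=g_1g_0g_1g_0,\qquad g_ig_j=g_jg_i\quad(|i-j|\ge2),$$
$$g_ig_{i+1}g_i=g_{i+1}g_ig_{i+1},\qquad (g_i-q)(g_i+q^{-1})=0\quad(i\ge1).$$
The generator $g_0$ is not assumed invertible, so $\mathcal H_n$ is the positive part of the affine Hecke algebra. It is graded by $\deg g_0=1$, and its part of degree $0$ is $H_n$. We set $\mathcal H_0=R$ and regard $\mathcal H_{n-1}$ as a subalgebra of $\mathcal H_n$.

Put $X_1=g_0$, $X_{i+1}=g_iX_ig_i$ and $\pi_n=g_0g_1\cdots g_{n-1}$. The following facts are standard. The $X_i$ commute, and their monomials form a basis of $\mathcal H_n$ as a left or right $H_n$-module. The symmetric polynomials in $X_1,\dots,X_n$ are central, and $X_n$ commutes with $\mathcal H_{n-1}$. Moreover,
$$X_n=g_{n-1}\cdots g_1\pi_n,\qquad \pi_n^n=X_1\cdots X_n,\qquad \pi_n^p\,g_i=g_{i'}\,\pi_n^p, \tag{2.1}$$
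where $i,i'\in[1,n-1]$ satisfy $i'\equiv i+p \pmod n$.

It is convenient to use the generators $T_i=g_i^{-1}$ for $i\ge1$, and the corresponding basis $(T_u)_{u\in\mathfrak S_n}$ of $H_n$. For an interval $A\subset[1,n]$, we set
$$\Lambda_A=\sum_{u\in\mathfrak S_A}(-q)^{\ell(u)}T_u,\qquad \Lambda_r=\Lambda_{[1,r]}.$$
We have $g_i\Lambda_A=\Lambda_Ag_i=-q^{-1}\Lambda_A$ whenever $i,i+1\in A$.

### 2.2 Definition of $\mathcal C_{n,\mathbf N}$

The divided difference of a polynomial $F(z)=\sum_dc_dz^d$ is
$$F[X_1,\dots,X_r]=\sum_dc_d\,h_{d-r+1}(X_1,\dots,X_r).$$
It vanishes at a point $(x_1,\dots,x_r)$ if $\prod_i(z-x_i)$ divides $F$. It satisfies
$$(zF)[X_1,\dots,X_r]=F[X_1,\dots,X_r]\,X_r+F[X_1,\dots,X_{r-1}], \tag{2.2}$$
the last term being absent if $r=1$.

**Definition 2.1.** The one-boundary algebra $\mathcal C_{n,\mathbf N}$ is the quotient of $\mathcal H_n$ by the relations
$$\Lambda_r\,F_r[X_1,\dots,X_r]=0,\qquad 1\le r\le\min(n,N+1),$$
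where $F_r(z)=\prod_{a=1}^m\prod_{0\le i<\min(r,N_a)}(z-\alpha_aq^{-2i})$.

For $r=1$ the relation is $\prod_a(g_0-\alpha_a)=0$, and for $r=N+1$ it is $\Lambda_{N+1}=0$.

**Semisimple representation theory.** Over the field of fractions of $R$, the quotient of $\mathcal H_n$ by the first relation is split semisimple [AK]. Its irreducible representations $V_{\boldsymbol\lambda}$ are indexed by the $m$-tuples of partitions $\boldsymbol\lambda=(\lambda^1,\dots,\lambda^m)$ of total size $n$. Their dimensions are $d_{\boldsymbol\lambda}=n!\prod_a d_{\lambda^a}/|\lambda^a|!$, where $d_\lambda$ is the number of standard tableaux of shape $\lambda$. We put
$$D_{n,\mathbf N}=\sum_{\boldsymbol\lambda:\ \ell(\lambda^a)\le N_a\ \text{for all }a}d_{\boldsymbol\lambda}^{\,2}.$$

**Proposition 2.2.** If $\ell(\lambda^a)\le N_a$ for all $a$, then $V_{\boldsymbol\lambda}$ is a representation of $\mathcal C_{n,\mathbf N}$. In particular, $\mathcal C_{n,\mathbf N}$ has dimension at least $D_{n,\mathbf N}$ over the field of fractions.

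*Proof.* The restriction of $V_{\boldsymbol\lambda}$ to $\mathcal H_r$ is a sum of representations $V_{\boldsymbol\mu}$ with $\boldsymbol\mu\subset\boldsymbol\lambda$. The element $\Lambda_r$ vanishes on $V_{\boldsymbol\mu}$ unless every $\mu^a$ is a column. In that case a symmetric polynomial in $X_1,\dots,X_r$ acts by its value at the points $\alpha_aq^{-2i}$, $0\le i<|\mu^a|$. These are distinct roots of $F_r$. ∎

### 2.3 Coloured permutations and the basis theorem

Let $W_n$ be the monoid of bijections $w$ of $\mathbb Z$ such that $w(x+n)=w(x)+n$ for all $x$, and $w(i)\ge1$ for $i\in[1,n]$. Such a bijection is determined by its *window* $[w(1),\dots,w(n)]$, whose entries we call letters.

Write $w(i)=\sigma(i)+nc_i$ with $\sigma\in\mathfrak S_n$. We call $c_i\ge0$ the *colour* of the letter $w(i)$, and put $\deg w=\sum_ic_i$. The length $\ell(w)$ is the number of pairs $x<y$ with $x\in[1,n]$ and $w(x)>w(y)$.

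Let $\pi$ be the map $x\mapsto x+1$. Every $w\in W_n$ is a product of $\deg w$ factors $\pi$ and $\ell(w)$ factors among $s_1,\dots,s_{n-1}$. Indeed, if $w\neq1$, either its window has a descent, or $w(n)>n$ and then $w\pi^{-1}\in W_n$. Replacing $\pi$ by $\pi_n$ and $s_i$ by $T_i$ in such a product gives an element $T_w$ of the Iwahori–Matsumoto basis. These elements form a basis of $\mathcal H_n$, and
$$T_w\pi_n=T_{w\pi},\qquad T_wT_i=\begin{cases}T_{ws_i}&\text{if }w(i)<w(i+1),\\ T_{ws_i}+(q^{-1}-q)T_w&\text{otherwise.}\end{cases} \tag{2.3}$$

The *word* of $w$ is the finite sequence formed by the positive terms of $\dots,w(n-1),w(n)$. It is a concatenation of *blocks*. The last block is the window, and each block is obtained from the next one by subtracting $n$ and erasing the non-positive terms. For $t\ge0$, let $\mathrm{is}_t(w)$ be the maximal length of an increasing subsequence of the word, all of whose terms are larger than $tn$.

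**Definition 2.3.** An element $w\in W_n$ is *$\mathbf N$-admissible* if $\mathrm{is}_t(w)\le N_{t+1}+\dots+N_m$ for all $t\ge0$.

For $t=m$, this says that all the colours are smaller than $m$. We can now state the main result.

**Theorem 2.4.** The algebra $\mathcal C_{n,\mathbf N}$ is free over $R$, of rank $D_{n,\mathbf N}$, with basis
$$\{T_w\mid w\in W_n\text{ is }\mathbf N\text{-admissible}\}.$$
Over the field of fractions it is semisimple, and its irreducible representations are the $V_{\boldsymbol\lambda}$ with $\ell(\lambda^a)\le N_a$ for all $a$.

The same set is therefore a basis over any commutative ring, for any invertible $q$ and any $\alpha_1,\dots,\alpha_m$.

**Example.** Take $n=2$ and $\mathbf N=(1,1)$. Eight windows have colours $0$ and $1$. We must remove $[2,3]$ and $[3,4]$, whose words are $123$ and $1234$. The six others index a basis of the blob algebra.

### 2.4 Some formulas in the standard basis

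We introduce the elements
$$\Sigma_{r,d}=\sum_{w\in W_r,\ \deg w=d}(-q)^{\ell(w)}T_w\ \in\mathcal H_r .$$
By convention $\Sigma_{r,-1}=0$, and $\Sigma_{0,d}$ is $1$ if $d=0$ and $0$ otherwise.

**Lemma 2.5.** Let $0\le s\le n$.

(a) Let $z\in W_s$, with $z(i)=\sigma(i)+sc_i$, and let $x\in\mathfrak S_n$ be increasing on $[1,s]$. Let $x*z\in W_n$ have letters $x\sigma(i)+nc_i$ for $i\le s$ and $x(i)$ for $i>s$. Then
$$T_xT_z=T_{x*z},\qquad \ell(x*z)=\ell(x)+\ell(z)+(n-s)\deg z.$$

(b) Let $\beta$ be a choice of the positions and values of $n-s$ letters of colour $0$. Suppose that these are exactly the letters of colour $0$ of $w\in W_n$. Let $z\in W_s$ be obtained by erasing them, renumbering, and lowering the other colours by one. Then $\mathrm{is}_{t+1}(w)=\mathrm{is}_t(z)$. There are $x,y\in\mathfrak S_n$, depending only on $\beta$, such that the map
$$\chi_\beta:\mathcal H_s\to\mathcal H_n,\qquad h\mapsto T_x\,\pi_s^s\,h\,T_y^{-1},$$
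sends $T_z$ to $T_w$. In each degree, it shifts lengths by a constant.

(c) For $r\ge1$, we have $\Sigma_{r,d}=(-q)^{(r-1)d}\Lambda_r\,h_d(X_1,\dots,X_r)$ and
$$\Sigma_{r,d}=\Sigma_{r,d-1}\,\pi_r+\sum_{v=1}^r(-q)^{d+r-v}\,T_v\cdots T_{r-1}\,\Sigma_{r-1,d}. \tag{2.4}$$

*Proof.* (a) The map $z\mapsto1*z$ is a morphism of monoids which sends $\pi$ to $\pi s_{n-1}\cdots s_s$, and $\pi_s=\pi_nT_{n-1}\cdots T_s$. A letter of colour $c$ forms $c$ inversions with each of the $n-s$ new letters. This proves the length formula for $x=1$. Reduced expressions are thus sent to reduced expressions, and $T_z=T_{1*z}$. An inversion of $x$ is a pair $a<b$ with $b>s$, and then $a$ occurs before $b$ in $1*z$. So the lengths of $x$ and $1*z$ add.

(b) Let $y$ move the letters of colour $0$ to the end of the window, keeping their order and the order of the others. Each elementary step exchanges a letter at most $n$ with a following letter larger than $n$. Hence $T_wT_y=T_{wy}$. Since $wy=x*(\pi^sz)$ for an $x$ depending only on $\beta$, we conclude with (a). The formula for $\mathrm{is}_{t+1}(w)$ follows from the definition.

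(c) The elements with $w(r)>r$ give the first term of (2.4). By (a), those with $w(r)=v\le r$ give the $v$-th term of the sum. The closed formula follows by induction, using $\Lambda_r\pi_r=(-q)^{r-1}\Lambda_rX_r$ and
$$h_d(X_1,\dots,X_r)=h_{d-1}(X_1,\dots,X_r)X_r+h_d(X_1,\dots,X_{r-1}).\qquad∎$$

Every $w\in W_n$ whose last $n-s$ letters have colour $0$ is uniquely of the form $x*z$. Up to an increasing renumbering, the word of $z$ is the word of $w$ without its last $n-s$ terms. Similarly, if $w=z\pi$ with $z\in W_n$, the word of $z$ is the word of $w$ without its last term.

## 3. Combinatorics of admissible permutations

We use standard facts on Knuth equivalence [Fu]. It is compatible with concatenation and with restriction to an interval of values, and it preserves the length of a longest increasing subsequence. Consequently, $\mathrm{is}_t(w)$ depends only on the Knuth class of the window of $w$.

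### 3.1 Two lemmas

**Lemma 3.1.** Let $A\subset[1,n]$ be an interval. The number of $w\in W_n$ of a given degree, increasing on $A$ and with $\mathrm{is}_0(w)>N$, depends on $A$ only through $|A|$.

*Proof.* In a Knuth class of shape $\lambda$, the windows increasing on $A$ correspond to the recording tableaux with no descent inside $A$. Their number is the Kostka number $K_{\lambda,(|A|,1^{n-|A|})}$. ∎

**Lemma 3.2.** Let $n\ge1$ and $w\in W_n$. Let $Z$ be the set of letters of the window which are larger than all the letters on their right. Let $\tilde w$ be obtained by moving these letters to the end of the window, in decreasing order. Then the word of $\tilde w$ without its last $|Z|$ terms has no increasing subsequence of length $\mathrm{is}_0(w)$.

*Proof.* For a letter $x\notin Z$, let $x^+$ be the smallest element of $Z$ larger than $x$. In the window of $w$, the letters of $Z$ decrease from left to right, and one of those on the right of $x$ is larger than $x$. So $x^+$ lies on the right of $x$.

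Consider an increasing subsequence of the truncated word of $\tilde w$. In each block it uses translates of letters outside $Z$, followed by at most one translate of a letter of $Z$. If both kinds occur, and $x$ is the last letter of the first kind, replace the letter of $Z$ by $x^+$. This does not increase it. We obtain an increasing subsequence of the word of $w$ of the same length.

This subsequence can be extended. If it ends with a letter $x$ of the last block, then $x\notin Z$ and we append $x^+$. Otherwise we append the largest letter of the window. ∎

### 3.2 Enumeration

Fix an integer $M>N_1$. A *configuration* of size $n$ is a sequence $Z=(Z_1,\dots,Z_M)$ of disjoint sets of positive integers whose union is a system of representatives modulo $n$. Write each $Z_i$ in decreasing order. The concatenation $Z_M\cdots Z_1$ is the window of an element of $W_n$, so we may speak of the word of $Z$, of $\mathrm{is}_t(Z)$ and of admissibility. We put $y^Z=\prod_iy_i^{|Z_i|}$ and
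$$G_{\mathbf N}=\sum_{n\ge0}\frac{u^n}{n!}\sum_{Z\text{ admissible of size }n}y^Z .$$

**Proposition 3.3.** We have
$$G_{\mathbf N}=\prod_{a=1}^m\ \sum_{\ell(\lambda)\le N_a}\frac{u^{|\lambda|}}{|\lambda|!}\,d_\lambda\,s_\lambda(y_1,\dots,y_M).$$
In particular, $W_n$ has $D_{n,\mathbf N}$ admissible elements. If $\mathbf N=(1,\dots,1)$, exactly $n!\binom Nn$ of them have an increasing window.

*Proof.* We use induction on $m$. For $m=0$, only the empty configuration is admissible. Let $m\ge1$, and put $K=N_1$ and $\mathbf N'=(N_2,\dots,N_m)$. Let $B$ be the set of $\mathbf N$-admissible configurations.

**1.** We recall the usual bracketing rule. List $Z_i\cup Z_{i+1}$ in decreasing order, view the elements of $Z_i$ as opening brackets and those of $Z_{i+1}$ as closing brackets, and match them. The unmatched elements of $Z_{i+1}$ are larger than those of $Z_i$. Redistributing the unmatched elements between the two sets, subject to this condition, gives the *$i$-string* of $Z$. Its *top* is the configuration with no unmatched element in $Z_{i+1}$. We call $Z$ *highest* if it is the top of all its strings.

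The Knuth class of $Z_{i+1}Z_i$ is constant on an $i$-string, by jeu de taquin on two columns. So $B$ is a union of strings, and $G_{\mathbf N}$ is symmetric in $y_1,\dots,y_M$.

**2.** We define a configuration $\theta Z$ as follows. Start from
$$(Z_{K+1},\dots,Z_M,\ Z_1-n,\dots,Z_K-n),$$
erase the non-positive elements, and renumber the remaining residue classes. Up to renumbering, the word of $\theta Z$ is the word of $Z$ without its final part $Z_K\cdots Z_1$. Let $B'$ be the set of $Z$ such that $\theta Z$ is $\mathbf N'$-admissible.

To recover $Z$ from $\theta Z$, one chooses the erased residues and places each of them in one of $Z_1,\dots,Z_K$. Since $G_{\mathbf N'}$ is symmetric, the generating function of $B'$ is
$$e^{u(y_1+\dots+y_K)}\,G_{\mathbf N'}. \tag{3.1}$$

**3.** We have $\mathrm{is}_0(Z)\le\mathrm{is}_0(\theta Z)+K$ and $\mathrm{is}_{t+1}(Z)\le\mathrm{is}_t(\theta Z)$. Hence $B'\subset B$.

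Conversely, let $Z\in B$ be highest, and consider an increasing subsequence counted by $\mathrm{is}_t(\theta Z)$. If it ends in the last block of the word of $Z$, it ends in some $Z_i$ with $i>K$. Following the matchings, we can extend it through $Z_{i-1},\dots,Z_1$. Otherwise its length is at most $\mathrm{is}_{t+1}(Z)$. Therefore
$$\mathrm{is}_t(\theta Z)\le\max\big(\mathrm{is}_t(Z)-K,\ \mathrm{is}_{t+1}(Z)\big)\le N_{t+2}+\dots+N_m,$$
where we used $K\ge N_{t+1}$. So $B$ and $B'$ have the same highest elements.

**4.** We claim that each $\mathrm{is}_t(\theta Z)$ is constant on an $i$-string deprived of its top. For $i\ne K$, the Knuth class of the truncated word is constant on the whole string. For $i=K$, the truncated word has the form $U\,Z_{K+1}$, where the Knuth class of $U$ is constant. As $Z_{K+1}$ is decreasing, $\mathrm{is}_t(\theta Z)$ depends only on this class and on $\max Z_{K+1}$. Away from the top, $Z_{K+1}$ contains the largest unmatched element, so its maximum is constant. This proves the claim.

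**5.** Let $\mathsf D$ be the operator
$$\mathsf D(f)=\prod_{i<j}(y_i-y_j)^{-1}\sum_{\sigma\in\mathfrak S_M}\mathrm{sgn}(\sigma)\,\sigma\big(f\,y_1^{M-1}y_2^{M-2}\cdots y_{M-1}\big).$$
It is linear over symmetric polynomials. For $\ell(\lambda)\le K$, it sends $s_\lambda(y_1,\dots,y_K)$ to $s_\lambda(y_1,\dots,y_M)$.

Suppose that $Z$ is not highest. Take the largest element which, for some $i$, belongs to $Z_{i+1}$ and is unmatched in $Z_i\cup Z_{i+1}$. On the $i$-string without its top, this element and all larger ones stay in place, so the index $i$ is constant. Let $a\ge1$ and $b\ge0$ be the numbers of unmatched elements of $Z_{i+1}$ and $Z_i$. The map $(a,b)\mapsto(b+1,a-1)$ is then an involution on non-highest configurations, and it changes the sign of $\mathsf D(y^Z)$.

This involution preserves $B$, and by step 4 it preserves $B'$. So only highest elements contribute when $\mathsf D$ is applied to the generating function of $B$ or of $B'$. By step 3 and (3.1),
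$$G_{\mathbf N}=\mathsf D(G_{\mathbf N})=G_{\mathbf N'}\ \mathsf D\big(e^{u(y_1+\dots+y_K)}\big).$$
The product formula follows, because $(y_1+\dots+y_K)^j=\sum_{\lambda\vdash j}d_\lambda s_\lambda(y_1,\dots,y_K)$.

Finally take $M\ge n$. The coefficient of $y_1\cdots y_n$ counts the admissible elements of $W_n$. The coefficient of $s_{(1^n)}$ counts the highest configurations of weight $(1^n)$, which are the increasing windows. The product formula gives the two stated values. ∎

## 4. The Borel case

In this section, the scalars are an arbitrary field $\Bbbk$, and $q\in\Bbbk^\times$ is arbitrary. For $N\ge0$, let $\mathcal I_n$ be the graded ideal of $\mathcal H_n$ generated by the elements
$$\Sigma_{r,d}\qquad\text{with }1\le r\le n,\quad d\ge0,\quad r+d>N.$$
In particular $\mathcal I_0=0$. For an interval $A\subset[1,n]$, we put $\mathcal I_n(A)=\mathcal I_n\cap\mathcal H_n\Lambda_A$. If $|A|=1$, this is $\mathcal I_n$.

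The *initial form* $\mathrm{in}(\rho)$ of a non-zero homogeneous element $\rho$ is the sum of its terms of minimal length. For a graded subspace $U$, let $\mathrm{in}(U)$ be the span of the initial forms of its homogeneous elements. In each degree it has the same dimension as $U$. The initial form of an element of $\mathcal H_n\Lambda_A$ involves only elements $w$ which are increasing on $A$.

**Theorem 4.1.** For every interval $A$, the space $\mathrm{in}(\mathcal I_n(A))$ is spanned by the $T_w$ such that $w$ is increasing on $A$ and $\mathrm{is}_0(w)>N$.

The proof is by induction on $N$. For $N=0$ and $n\ge1$, we have $\mathcal I_n=\mathcal H_n$ and the statement is clear. From now on $N\ge1$, and $\mathcal I'_n$ denotes the ideal attached to $N-1$, for which the theorem is assumed.

### 4.1 From $N$ to $N-1$

For $0\le j\le n$, define
$$\mathcal N_{n,j}=\sum_{n-j<i<n}\mathcal H_n\,(g_i-q)\ +\ \sum_{p=0}^jH_n\,\mathcal I'_{n-j+p}\,\pi_{n-j+p}^{\,p}.$$
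This space is stable under left multiplication by $H_n$. By (2.1), it is stable under right multiplication by the subalgebra $P$ generated by the $g_i$ with $i\ge1$ and $i\ne n-j$.

**Lemma 4.2.** We have $\mathcal I_n\subset\mathcal N_{n,j}$ for all $j$.

*Proof.* For $j=0$ this says $\mathcal I_n\subset\mathcal I'_n$, which is clear. Let $j\ge1$. We use induction on $n$ and on the degree.

We have $\mathcal H_n=\sum_cH_nX_n^c\,\mathcal H_{n-1}$. The element $X_n$ commutes with $\mathcal H_{n-1}$ and lies in $H_n\pi_n$. Hence
$$\mathcal H_n\,\mathcal I_{n-1}\subset H_n\,\mathcal I_{n-1}+\mathcal I_n\pi_n, \tag{4.1}$$
and the same holds for $\mathcal I'$. Since $\mathcal H_n=H_n+\mathcal H_n\pi_nH_n$, we get
$$\mathcal I_n=\sum_{n+d>N}\mathcal H_n\Sigma_{n,d}\ +\ H_n\,\mathcal I_{n-1}H_n\ +\ \mathcal I_n\pi_nH_n. \tag{4.2}$$

Consider the first sum. If $j\ge2$, it lies in $\mathcal H_n\Lambda_n\subset\mathcal H_n(g_{n-1}-q)$. If $j=1$, then $\mathcal N_{n,1}=H_n\mathcal I'_{n-1}+\mathcal I'_n\pi_n$ is a left ideal by (4.1), and it contains $\Sigma_{n,d}$ by (2.4).

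For the two other terms of (4.2), note that $\mathcal I_{n-1}$ and $\mathcal I_n\pi_n$ are stable under right multiplication by $H_{n-1}$. If $j=n$, then $P=H_n$. If $j<n$, there are two double cosets, and $H_n=H_{n-1}P+H_{n-1}bP$. Here $b$ may be taken to be either $g_{n-1}\cdots g_{n-j}$ or $g_{n-1}^{-1}\cdots g_{n-j}^{-1}$. With the second choice, $\pi_nb=\pi_{n-j}$. By the induction hypothesis, it is thus enough to prove that the following four spaces lie in $\mathcal N_{n,j}$, the last two only for $j<n$:
$$\mathcal N_{n-1,j-1},\qquad \mathcal N_{n,j-1}\,\pi_n,\qquad \mathcal N_{n-1,j}\,g_{n-1}\cdots g_{n-j},\qquad \mathcal N_{n,j}\,\pi_{n-j}.$$
For the first space this follows from the definition. For the others, the terms $\mathcal H(g_i-q)$ are dealt with by (2.1) and the braid relations. It remains to consider a term $\mathcal I'_s\pi_s^p$.

- In the second space, $s=n-j+1+p$. We have $\pi_s^p\pi_n=\pi_s^{p+1}g_s\cdots g_{n-1}$, and the factors $g_s,\dots,g_{n-1}$ belong to $P$.
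- In the third space, $s=n-1-j+p$. The factors $g_{n-1},\dots,g_{s+1}$ commute with $\mathcal H_s$ and move to the left. For the remaining ones, $\pi_s^p\,g_s\cdots g_{s-p+1}=\pi_{s+1}^p$.
- In the fourth space, $s=n-j+p$. We have $\pi_s^p\,\pi_{s-p}=(g_p^{-1}\cdots g_1^{-1}\pi_s)\,\pi_s^p$, and the factor in parentheses is absorbed by the ideal $\mathcal I'_s$.

The last two identities follow from (2.1). In each case we land in $\mathcal N_{n,j}$. ∎

**Lemma 4.3.** If $T_w$ occurs in the initial form of an element of $\mathcal I_n$, then $\mathrm{is}_0(w)>N$.

*Proof.* For an interval $A\subset[1,s]$, let $\mathcal M_s(A)$ be the quotient of $\mathcal H_s$ by $\sum_{i,i+1\in A}\mathcal H_s(g_i-q)$. It has a basis given by the images of the $T_z$ with $z$ decreasing on $A$. Any $T_z$ is sent to a power of $q$ times the basis element indexed by the longest element of $z\mathfrak S_A$. We define initial forms in $\mathcal M_s(A)$ using this basis.

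**1.** The initial forms of the image of $\mathcal I'_s$ in $\mathcal M_s(A)$ involve only elements $z$ with $\mathrm{is}_0(z)>N-1$. Indeed, by Theorem 4.1 for $N-1$, the ideal $\mathcal I'_s$ has a basis $(\rho_z)$ indexed by these elements, with $\mathrm{in}(\rho_z)=T_z$. If $z(i)<z(i+1)$ for some $i,i+1\in A$, we can choose $\rho_z$ in $\mathcal H_s\Lambda_{[i,i+1]}=\mathcal H_s(g_i-q)$, so that its image is $0$. The image of each remaining $\rho_z$ has initial form $T_z$.

**2.** Suppose that $T_w$ occurs in $\mathrm{in}(\rho)$ and that $w(i)>w(i+1)$. By (2.3), $T_{ws_i}$ occurs in $\mathrm{in}(\rho T_i)$. The element $\tilde w$ of Lemma 3.2 is obtained from $w$ by a sequence of such moves. So $T_{\tilde w}$ occurs in the initial form of some $\tilde\rho\in\mathcal I_n$.

Let $j=|Z|$ and $\mathcal M=\mathcal M_n([n-j+1,n])$. As $\tilde w$ is the longest element of its coset, no other element of this coset occurs in $\tilde\rho$. Hence $T_{\tilde w}$ also occurs in the initial form of the image of $\tilde\rho$ in $\mathcal M$.

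**3.** Consider an element of $W_n$ which is decreasing on $[n-j+1,n]$. Let $p$ be the number of its last $j$ letters which are larger than $n$, and put $s=n-j+p$. This element is uniquely of the form $x*(z\pi^p)$, where $x$ is increasing on $[1,s]$ and decreasing on $[s+1,n]$, and $z\in W_s$ is decreasing on $[1,p]$. By Lemma 2.5(a), the maps $h\mapsto T_x\,h\,\pi_s^p$ therefore give an isomorphism
$$\bigoplus_{p,\,x}\mathcal M_s([1,p])\ \cong\ \mathcal M.$$
It sends basis elements to basis elements. On each summand and in each degree, it shifts lengths by a constant.

Under this isomorphism, the image of $\mathcal N_{n,j}$ is the direct sum of the images of the $\mathcal I'_s$. This holds because $g_{s+1},\dots,g_{n-1}$ commute with $\mathcal H_s$ and act on the right by the scalar $q$.

Write $\tilde w=x*(z\pi^p)$. By Lemma 4.2 and steps 1 and 2, we have $\mathrm{is}_0(z)>N-1$. The word of $z$ is the word of $\tilde w$ without its last $j$ terms, so Lemma 3.2 gives $\mathrm{is}_0(w)>N$. ∎

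### 4.2 Proof of Theorem 4.1

Lemma 4.3 gives one inclusion. Let $\delta_{n,d}(A)\ge0$ be the codimension of this inclusion in degree $d$. We must show that it is $0$.

**The full interval.** The space $\mathcal H_n\Lambda_n$ is free of rank one over $\Bbbk[X_1,\dots,X_n]$. By Lemma 2.5(c), the submodule $\mathcal I_n([1,n])$ contains $h_{N-r+1}(X_1,\dots,X_r)\Lambda_n$ for $r\le\min(n,N+1)$. This polynomial is monic of degree $N-r+1$ in $X_r$. So the codimension of $\mathcal I_n([1,n])$ is at most $n!\binom Nn$.

On the other hand, this codimension equals $\sum_d\delta_{n,d}([1,n])$ plus the number of increasing windows with $\mathrm{is}_0\le N$. By Proposition 3.3, the latter number is at least $n!\binom Nn$. Hence $\delta_{n,d}([1,n])=0$ for all $d$.

**Translating the interval.** Right multiplication by $T_b\cdots T_a$ is a bijection from $\mathcal I_n([a,b])$ to $\mathcal I_n([a+1,b+1])$. Together with Lemma 3.1, this shows that $\delta_{n,d}(A)$ depends only on $|A|$.

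**Shrinking the interval.** We now use induction on $n$ and $d$. By the two preceding paragraphs, it suffices to prove
$$\delta_{n,d}([a,n-1])\le\delta_{n,d}([a,n])\qquad(1\le a<n). \tag{4.3}$$
Let $w$ be of degree $d$ and increasing on $[a,n-1]$, with $w(n-1)>w(n)$ and $\mathrm{is}_0(w)>N$. An increasing subsequence ending with $w(n)$ can be made to end with $w(n-1)$ instead. So the word of $w$ without its last term still has an increasing subsequence of length $N+1$. There are two cases.

- If $w(n)>n$, then $w=z\pi$, where $z$ has degree $d-1$, is increasing on $[a+1,n]$, and satisfies $\mathrm{is}_0(z)>N$. By induction, $T_z=\mathrm{in}(\rho)$ for some $\rho\in\mathcal I_n([a+1,n])$. We take the element $\rho\pi_n$.
- If $w(n)\le n$, then $w=x*z$, where $z\in W_{n-1}$ is increasing on $[a,n-1]$ and satisfies $\mathrm{is}_0(z)>N$. By induction, $T_z=\mathrm{in}(\rho)$ for some $\rho\in\mathcal I_{n-1}([a,n-1])$. We take the element $T_x\rho$.

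In both cases we have found an element of $\mathcal I_n([a,n-1])$ with initial form $T_w$. The space $\mathrm{in}(\mathcal I_n([a,n-1]))$ contains all these $T_w$. It also contains $\mathrm{in}(\mathcal I_n([a,n]))$, which involves only elements with $w(n-1)<w(n)$. This proves (4.3), and the theorem. ∎

## 5. Proof of Theorem 2.4

Let $\mathcal J_{n,\mathbf N}$ be the graded ideal of $\mathcal H_n$ generated by the $\Sigma_{r,d}$ with
$$1\le r\le n,\qquad d\ge0,\qquad r+d>\deg F_r=\sum_a\min(r,N_a).$$
It is defined over $\mathbb Z[q^{\pm1}]$, and we allow $m=0$. For $m\ge1$, we write $\mathbf N'=(N_2,\dots,N_m)$.

**Lemma 5.1.** For all $s$ we have $\pi_s^s\,\mathcal J_{s,\mathbf N'}\subset\mathcal J_{s,\mathbf N}$. Consequently, each map $\chi_\beta$ sends $\mathcal J_{s,\mathbf N'}$ into $\mathcal J_{n,\mathbf N}$.

*Proof.* We use induction on $s$. Put $f(r)=\sum_{a\ge2}\min(r,N_a)$. The element $\pi_s^s=X_1\cdots X_s$ is central and is a multiple of $\pi_{s-1}^{s-1}$. So we only have to consider $\pi_s^s\Sigma_{s,d}$ with $s+d>f(s)$.

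The element $\Sigma_{s,d+s}$ belongs to $\mathcal J_{s,\mathbf N}$, since $\min(s,N_1)\le s$. Group its terms according to their letters of colour $0$. By Lemma 2.5(b), the terms with no such letter add up to $\pi_s^s\Sigma_{s,d}$. Every other group is a multiple of some $\chi_\beta(\Sigma_{r,d+s-r})$ with $1\le r<s$. Since $d+s>f(s)\ge f(r)$, these groups lie in $\mathcal J_{s,\mathbf N}$ by induction. ∎

**The graded quotient.** We first work over a field, as in Section 4. We claim that for every non-admissible $w$, some element of $\mathcal J_{n,\mathbf N}$ has initial form $T_w$.

If $\mathrm{is}_0(w)>N$, this follows from Theorem 4.1, because $\deg F_r\le N$ gives $\mathcal I_n\subset\mathcal J_{n,\mathbf N}$. Otherwise $m\ge1$, and the element $z$ of Lemma 2.5(b) is not $\mathbf N'$-admissible. By induction on $m$, we have $T_z=\mathrm{in}(\rho)$ for some $\rho\in\mathcal J_{s,\mathbf N'}$. Then $\chi_\beta(\rho)$ has initial form $T_w$, and it lies in $\mathcal J_{n,\mathbf N}$ by Lemma 5.1.

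There are finitely many elements in each degree. So, by descending induction on the length, the admissible $T_w$ span $\mathcal H_n/\mathcal J_{n,\mathbf N}$ over every field. Each graded piece is a finitely generated $\mathbb Z[q^{\pm1}]$-module. By Nakayama's lemma, they also span over $\mathbb Z[q^{\pm1}]$.

**Spanning.** In $\mathcal C_{n,\mathbf N}$ we have $\Lambda_r\,(GF_r)[X_1,\dots,X_r]=0$ for every polynomial $G$ and every $r\le n$. For $r>N+1$, this holds because $\Lambda_r=0$. For $r\le N+1$, it follows from (2.2) by induction on $r$ and on $\deg G$, since $F_{r-1}$ divides $F_r$.

Take for $G$ a power of $z$. By Lemma 2.5(c), each generator of $\mathcal J_{n,\mathbf N}$ is equal in $\mathcal C_{n,\mathbf N}$ to an element of smaller degree. The same is then true of every homogeneous element of $\mathcal J_{n,\mathbf N}$. By induction on $d$, the image of the elements of degree at most $d$ is spanned over $R$ by the admissible $T_w$ of degree at most $d$.

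**Linear independence.** By Proposition 3.3, this spanning set has $D_{n,\mathbf N}$ elements. By Proposition 2.2, the dimension over the field of fractions is at least $D_{n,\mathbf N}$. So the spanning set is a basis, and the representations of Proposition 2.2 account for the whole algebra. ∎

## 6. Centralisers and integral forms

### 6.1 Centralisers of $U_q(gl_N)$

The algebra $\mathcal C_{n,\mathbf N}$ is unchanged if the pairs $(N_a,\alpha_a)$ are permuted, so in this subsection the $N_a$ may come in any order. By Theorem 2.4, its extension to the field of fractions is the row quotient of [LV]. It is shown there that this quotient is the centraliser of $M\otimes V^{\otimes n}$ for a generic parabolic Verma module $M$.

The same algebra governs finite-dimensional boundaries. Let $\kappa$ be a dominant weight with $N_a$ entries equal to $\kappa_a$, where $\kappa_1>\dots>\kappa_m$. Let $L_\kappa$ be the corresponding irreducible representation.

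**Corollary 6.1.** Over $\mathbb C(q)$, set $\alpha_a=q^{2(\kappa_a-N_1-\dots-N_{a-1})}$. There is a surjective morphism
$$\mathcal C_{n,\mathbf N}\to\mathrm{End}_{U_q(gl_N)}(L_\kappa\otimes V^{\otimes n}).$$
It is an isomorphism if $\kappa_a-\kappa_{a+1}\ge n$ for all $a$.

*Proof.* By [OR], the affine Hecke algebra maps onto this centraliser. It acts on the multiplicity space of $L_\nu$ by the representation of skew shape $\nu/\kappa$, where the eigenvalues of the $X_i$ are $q^{2c}$ for the contents $c$ of the boxes. On $r$ strands, $\Lambda_r$ vanishes unless $\nu/\kappa$ is a vertical strip. For a vertical strip, the numbers $q^{2c}$ are distinct roots of $F_r$. So the defining relations hold.

If all the gaps are at least $n$, the shapes $\nu/\kappa$ are exactly the multipartitions with $\ell(\lambda^a)\le N_a$. Both algebras then have dimension $D_{n,\mathbf N}$. ∎

### 6.2 The symmetric one-boundary algebras

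We now extend the scalars to $\mathbb C[q^{\pm1},\alpha_1^{\pm1},\alpha_2^{\pm1}]$ and use the notation of [PZ]. The algebra $\mathcal A_n$ is a quotient of $\mathcal H_n$ which is free over this ring. Generically, its irreducible representations are the $V_{(\lambda,\mu)}$ with $\ell(\mu)\le1$ [PZ, §2.3]. It therefore coincides with $\mathcal C_{n,(N_1,1)}$ for $N_1\ge n$, as both are torsion-free quotients of $\mathcal H_n$ with the same generic fibre.

For $N\ge2$, the algebra $\mathcal C_{n,N}$ of [PZ, §3.1] is the quotient of $\mathcal A_n$ by $\Lambda_{N+1}$ and by the element
$$\Lambda_N\Big(\alpha_2+\alpha_1\sum_{i=0}^{N-2}q^{-2i}-\sum_{i=0}^{N-1}(-q)^{-i}g_0g_1\cdots g_i\Big).$$

**Corollary 6.2.** The algebra $\mathcal C_{n,N}$ is equal to $\mathcal C_{n,(N-1,1)}$. It is free, with a basis indexed by the permutations with colours $0$ and $1$ such that the letters of colour $1$ are in decreasing order and the word has no increasing subsequence of length $N+1$.

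*Proof.* We have $\Lambda_NX_{i+1}=(-q)^{-i}\Lambda_Ng_0\cdots g_i$. So the displayed element is $-\Lambda_NF_N[X_1,\dots,X_N]$ for $\mathbf N=(N-1,1)$. For $r<N$, the relations of Definition 2.1 are the same as for $N_1$ large, so they hold in $\mathcal A_n$. Conversely, the defining relation of $\mathcal A_n$ holds generically in $\mathcal C_{n,(N-1,1)}$. It therefore holds there, since this algebra is free. ∎

This answers the question raised in [PZ, §3.1].

### 6.3 The boundary seam algebras for any $N$

Let $S_j=\sum_{u\in\mathfrak S_j}q^{\ell(u)}g_u$ be the $q$-symmetriser. The product formula of [PZ, §2.2] for the quasi-idempotents can be written
$$E_j^{(q,\alpha_1)}=S_j\prod_{i\le j}(1-\alpha_2^{-1}X_i),\qquad E_j^{(q,\alpha_2)}=S_j\prod_{i\le j}(1-\alpha_1^{-1}X_i).$$
It is proved in [PZ, §2.4] that the second element is divisible by $[j]_q!$ in $\mathcal A_j$. The next statement is the conjecture of [PZ, §4.4].

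**Theorem 6.3.** For $(\alpha_1,\alpha_2)=(q^{-2},q^{2k})$, the element $E_{k+1}^{(q,\alpha_1)}$ is divisible by $[k+1]_q!$ in $\mathcal A_{k+1}$ over $\mathbb C[q^{\pm1}]$.

*Proof.* Let $n=k+1$ and $v_j=S_n\prod_{i\le j}(X_i-\alpha_1)$. This is a left multiple of $E_j^{(q,\alpha_2)}$, so it is divisible by $[j]_q!$. We have $v_jg_i=qv_j$ for $i>j$, and $v_jX_{j+1}=\alpha_1v_j+v_{j+1}$. For $j<r\le n$, this gives
$$v_j(X_r-\alpha_2)\in(\alpha_1q^{2(r-1-j)}-\alpha_2)\,v_j+v_{j+1}\mathcal A_r .$$
Since $X_r$ commutes with $\mathcal A_{r-1}$, an induction on $r$ shows that
$$S_n\prod_{i\le r}(X_i-\alpha_2)\ \in\ \sum_{j=0}^r\ \prod_{0\le i<r-j}(\alpha_1q^{2i}-\alpha_2)\ v_j\,\mathcal A_r .$$
Take $r=n$. With our values, $\alpha_1q^{2i}-\alpha_2=q^{2i-2}(1-q^{2(n-i)})$ is divisible by $[n-i]_q$. The $j$-th term is thus divisible by $[n]_q\cdots[j+1]_q\,[j]_q!=[n]_q!$. ∎

We can therefore define $\mathcal C^{(k)}_{n,N}$ over $\mathbb C[q^{\pm1}]$, as proposed in [PZ, §5.1]. It is the specialisation of $\mathcal C_{n,N}$ at $(q^{-2},q^{2k})$, with the additional relation $E_{k+1}^{(q,\alpha_1)}/[k+1]_q!=0$ if $n>k$. Over $\mathbb C(q)$ it is the centraliser of $L_{(k)}\otimes V^{\otimes n}$ [PZ, §5.2].

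**Corollary 6.4.** The algebra $\mathcal C^{(k)}_{n,N}$ is free over $\mathbb C[q^{\pm1}]$. A basis is given by the elements of Corollary 6.2 with at most $k$ letters of colour $1$.

*Proof.* Apply Lemma 5.1 with $\mathbf N'=(1)$. It shows that $g_i$ acts by $q$ on $X_1\cdots X_{k+1}$ in $\mathcal A_{k+1}$, modulo terms of degree at most $k$. The quotient by these terms is free. So the additional relation expresses $X_1\cdots X_{k+1}$ in terms of elements of smaller degree. By Lemma 2.5(b), any basis element of degree larger than $k$ lies in the ideal generated by $X_1\cdots X_{k+1}$, and it can likewise be reduced. The proposed set therefore spans.

To count it, we attach to $w$ a matrix with rows $0,\dots,n$ and columns $1,\dots,n+1$. A letter $w(i)$ of colour $0$ gives an entry $1$ at $(i,w(i))$. A letter of colour $1$ gives entries $1$ at $(0,w(i)-n)$ and at $(i,n+1)$. The entry at $(0,n+1)$ is $k-\deg w$.

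This is a bijection onto the non-negative integer matrices with row sums $(k,1^n)$ and column sums $(1^n,k)$ having no chain of $N+1$ non-zero entries strictly increasing in both coordinates. By the RSK correspondence, there are $\sum_{\ell(\nu)\le N}K_{\nu,(k,1^n)}^2$ of them. This is the dimension of the centraliser. ∎

### 6.4 The specialisation $q=1$

Let $\Bbbk$ be an algebraically closed field, $V=\Bbbk^N$ and $G=GL(V)$. Let $\mathcal O$ be the class of nilpotent matrices $x$ with $\mathrm{rank}\,x^t=N_{t+1}+\dots+N_m$ for all $t$. We write $x_i$ for $x$ acting on the $i$-th factor of a tensor power of $V$, and put $d_r=\sum_a\min(r,N_a)-r+1$.

**Corollary 6.5.** In any characteristic, the ideal of $\overline{\mathcal O}$ is generated by the non-leading coefficients of the characteristic polynomial, together with the matrix entries of $\Lambda_r\,h_{d_r}(x_1,\dots,x_r)$ on $V^{\otimes r}$ for $1\le r\le N$.

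In characteristic $0$ this is a form of Weyman's theorem [Wey]. In arbitrary characteristic, the case of the nilpotent matrices with $x^m=0$ is a conjecture of Pappas and Rapoport, proved in [MWY].

*Proof.* Let $A$ be the ring of polynomial functions on matrices, $I$ the ideal of $\overline{\mathcal O}$, and $E=\mathrm{End}(V^{\otimes n})$. We use two theorems of Donkin.

- The variety $\overline{\mathcal O}$ is normal, and $I$ has a good filtration [D1].
- The space $(A\otimes E)^G$ is spanned over $A^G$ by the products of permutations and monomials in the $x_i$, that is, by the image of $\mathcal H_n$ at $q=1$ [D2].

At $q=1$, the relations of Definition 2.1 hold for a diagonalisable matrix with eigenvalues $\alpha_a$ of multiplicities $N_a$. The elements of $\mathcal O$ are limits of such matrices, with all $\alpha_a$ tending to $0$. So the listed equations belong to $I$. By the two theorems, we obtain a surjective map from $\mathcal C_{n,\mathbf N}$, specialised at $q=1$ and $\alpha_a=0$, onto
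$$(A/I\otimes E)^G=E^{G_x},$$
where $G_x$ is the centraliser of some $x\in\mathcal O$.

By semicontinuity, $\dim E^{G_x}$ is at least its value in characteristic $0$. There the Lie algebra of $G_x$ is a limit of conjugates of $\bigoplus_agl_{N_a}$, whose invariants in $E$ have dimension $D_{n,\mathbf N}$. So $\dim E^{G_x}\ge D_{n,\mathbf N}$, and the map is bijective by Theorem 2.4.

It follows that the matrix entries of any element of $(I\otimes E)^G$ lie in the ideal generated by the listed equations. These entries span $I$ as $n$ varies. Indeed, $I$ has a good filtration, so it is a sum of images of indecomposable tilting modules on which the centre acts trivially. Each such module is a quotient of some $V^{\otimes n}\otimes (V^*)^{\otimes n}$. ∎
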